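\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\cay}{Cay}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Cops and robbers on abelian Cayley graphs: a short proof by density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that a Cayley graph on an abelian group of order $n$ has cop number at most $0.8578\sqrt n+\frac52$ if it is undirected, and at most $1.2131\sqrt n+2$ if it is directed. These bounds imply those of Bradshaw, Hosseini and Turcotte for every $n$. The proof rests on the fact that the density of a generating set cannot decrease in a quotient group. This allows one induction to convert the classical degree bounds of Frankl and Hamidoune into bounds of order $\sqrt n$.
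\end{abstract}

\maketitle

\section{Introduction}

We consider the game of cops and robbers on a finite graph $\Gamma$, which is either undirected and connected, or directed and strongly connected. Some cops are placed on vertices of $\Gamma$, several to a vertex if they wish, and a robber then picks a vertex of his own. The two sides take turns, beginning with the cops, and all positions are visible throughout. On a side's turn, each of its members either stays put or crosses one edge, respecting its orientation if it has one. The cops win by \emph{capturing} the robber, that is, by having a cop on his vertex. The least number of cops that can force a capture is the \emph{cop number} $c(\Gamma)$.

The game is due to Quilliot \cite{Quilliot} and to Nowakowski and Winkler \cite{NW}, and the cop number to Aigner and Fromme \cite{AF}. Meyniel's conjecture, recorded in \cite{FranklGirth}, asserts that $O(\sqrt n)$ cops suffice on every connected graph of order $n$. For general graphs, a bound of $O(n^{3/4}\log n)$ was obtained only recently; see \cite{Erde}.

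For Cayley graphs on abelian groups, Hamidoune \cite{Hamidoune} and Frankl \cite{FranklCayley} gave bounds that are linear in the degree, and Bradshaw \cite{Bradshaw} proved Meyniel's conjecture in the undirected case with the bound $7\sqrt n$. Bradshaw, Hosseini and Turcotte \cite[Theorems 3.8 and 4.8]{BHT} then proved that
\begin{equation}\label{old}
c(\Gamma)\le\sqrt{\frac{n}{(\sqrt2-1)e}}+\frac72\approx0.9424\sqrt n+\frac72
\quad\text{and}\quad
c(\Gamma)\le\sqrt{\frac{2n}{(\sqrt2-1)e}}+2\approx1.3328\sqrt n+2
\end{equation}
in the undirected and directed cases, respectively. The order $\sqrt n$ is best possible \cite{BHT,HS}.

We give a simpler proof of \eqref{old}. We keep two ideas from the earlier work: Frankl's method of first capturing the robber in a quotient group, which builds on Hamidoune's, and the pigeonhole choice of a frequent difference from \cite{Bradshaw,BHT}. What changes is the treatment of the quotient. When the robber has many moves, the argument of \cite{BHT} relies on the quotient having at most $n/2$ elements. It uses a bound defined piecewise around a cutoff, which must be maximized before the induction can close, and it ends with a constrained optimization of two constants. We use instead that the generating set is \emph{at least as dense} in the quotient as in the original group. A bound that depends only on this density and on the number of moves to be guarded passes to the quotient at no cost. No cutoff is needed, and the analysis reduces to the inequalities $1-x\le e^{-x}$ and $xe^{-x}\le1/e$.

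The paper is organized as follows. In Section \ref{general}, we show that a bound linear in the number of robber moves implies a bound of order $\sqrt n$. In Section \ref{undirected}, we deduce the bound $\sqrt{2n/e}+\frac52$ for undirected graphs, and in Section \ref{directed}, the bound $2\sqrt{n/e}+2$ for directed graphs. These leading constants were obtained in \cite[Propositions 3.9 and 4.9]{BHT} under the extra assumption that $n$ is coprime to $6$. Section \ref{further}, which is not needed for these results, discusses how far one can go without quotients.

\section{Notation and a general lemma}\label{general}

Throughout, $G$ is a finite abelian group and $S$ is a generating set of $G$ \emph{containing $0$}. The Cayley digraph $\cay(G,S)$ has vertex set $G$ and an arc from $v$ to $v+a$ for each $v\in G$ and each nonzero $a\in S$. Undirected Cayley graphs correspond to the case $S=-S$. A player who goes from $v$ to $v+a$ \emph{plays the move} $a$, so that the move $0$ is a pass.

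We let the cops pass on their first turn, and we divide the rest of the game into \emph{rounds}, each consisting of a robber move followed by the cops' replies. We count a capture only at the end of a round, which can only help the robber. The \emph{offset} of a cop is her position minus the robber's position, so a capture means an offset of $0$. If the robber plays $a$ and a cop replies with $b$, then $b-a$ is added to her offset. In particular, she can keep her offset fixed by \emph{copying} his move.

\begin{defn}
Let $T\subseteq S$. A team of cops \emph{guards} $T$ if, from any positions of the players at the start of a round, it has a strategy that captures every robber whose sequence of moves has infinitely many terms in $T$. We write $c(G,S,T)$ for the least size of such a team.
\end{defn}

The robber remains free to use all of $S$ in this definition. Clearly $c(G,S,\emptyset)=0$ and $c(\cay(G,S))\le c(G,S,S)$. As in \cite{BHT}, we write $\mathcal G_d$ for the class of all triples $(G,S,T)$, and $\mathcal G_u$ for the class of those with $S=-S$. The set $T$ need not be symmetric in either class.

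We start with a form of Hamidoune's bound \cite{Hamidoune}.

\begin{lem}\label{one}
Every triple satisfies $c(G,S,T)\le|T|$.
\end{lem}

\begin{proof}
Assign one cop to each $a\in T$. The subgroup generated by $S-a$ contains $-a$, hence contains $S$, hence equals $G$. As $G$ is finite, the initial offset $d$ of the cop assigned to $a$ therefore satisfies
$$d+(b_1-a)+\dots+(b_\ell-a)=0$$
for some $\ell\ge1$ and $b_1,\dots,b_\ell\in S$. She answers the $i$th occurrence of $a$ with $b_i$ and copies all other moves, so she captures the robber by the $\ell$th occurrence of $a$. A robber who plays in $T$ infinitely often plays some $a\in T$ infinitely often, and is thus captured.
\end{proof}

The next lemma is the quotient step of Frankl \cite{FranklCayley}, which also underlies \cite[Lemma 2.8]{BHT}. The whole team works to give one cop an offset that is a multiple of $k$. She then looks after all moves in $S+k$ by herself.

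\begin{lem}\label{step}
Let $(G,S,T)$ be a triple, let $k\in G$, and let bars denote images in $\overline G=G/\langle k\rangle$. Then
$$c(G,S,T)\le\max\bigl\{c(\overline G,\overline S,\overline T),\ 1+c\bigl(G,S,T\setminus(S+k)\bigr)\bigr\}.$$
\end{lem}

\begin{proof}
Take as many cops as the right-hand side, and suppose that the robber plays in $T$ infinitely often. The cops first play a strategy guarding $\overline T$ against the robber's image in $\overline G$, lifting each prescribed move of $\overline S$ to a move of $S$. The image plays in $\overline T$ infinitely often, so at the end of some round, some cop has offset $\gamma k$ for an integer $\gamma\ge0$.

From then on, this cop answers each move $a\in S+k$ with $a-k\in S$, which lowers $\gamma$ by one, and she copies all other moves. The remaining cops switch to guarding $T\setminus(S+k)$. If the robber plays in $S+k$ infinitely often, then the first cop captures him. Otherwise he plays in $T\setminus(S+k)$ infinitely often, and the others capture him.
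\end{proof}

Note that both $\mathcal G_d$ and $\mathcal G_u$ are closed under passing from $(G,S,T)$ to $(\overline G,\overline S,\overline T)$.

We come to the main lemma. Informally, if $S$ has density $\delta=|S|/|G|$, then each additional cop shrinks the set of unguarded moves by a factor of $1-\delta$. A geometric decay of this kind also motivates the functions chosen in \cite[Section 3]{BHT}. Our point is that, when written in terms of $\delta$, it can serve directly as the induction hypothesis.

\begin{lem}\label{main}
Let $\mathcal G$ be $\mathcal G_d$ or $\mathcal G_u$, and let $\alpha,\beta>0$. Suppose that $c(G,S,T)\le\alpha+\beta(|T|-1)$ for all triples in $\mathcal G$. Then, for all triples in $\mathcal G$ and all integers $j\ge0$,
\begin{equation}\label{key}
c(G,S,T)\le\alpha+j+\beta(|T|-1)\left(1-\frac{|S|}{|G|}\right)^j,
\end{equation}
with the convention $0^0=1$.
\end{lem}

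\begin{proof}
We use induction on $|G|+j$. If $j=0$ or $|T|\le1$, then \eqref{key} follows at once from the hypothesis. So let $j\ge1$ and $|T|\ge2$, and put $\delta=|S|/|G|$.

The number of pairs $(a,b)\in T\times S$ with $a\ne b$ is $|T|(|S|-1)\ge(|T|-1)|S|>0$. Hence some $k\ne0$ equals $a-b$ for at least $\delta(|T|-1)$ of these pairs. Their first coordinates are distinct and lie in $S+k$, so $T'=T\setminus(S+k)$ satisfies
$$|T'|-1\le(|T|-1)(1-\delta).$$
We apply Lemma \ref{step} with this $k$ and bound the two terms of the maximum. By induction with $j-1$ in place of $j$,
$$1+c(G,S,T')\le\alpha+j+\beta(|T'|-1)(1-\delta)^{j-1}\le\alpha+j+\beta(|T|-1)(1-\delta)^j.$$
In the quotient, we have $|\overline G|<|G|$ and $1\le|\overline T|\le|T|$, and the density is
$$\overline\delta=\frac{|\overline S|}{|\overline G|}=\frac{|S+\langle k\rangle|}{|G|}\ge\delta.$$
By induction with the same $j$,
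\[
c(\overline G,\overline S,\overline T)\le\alpha+j+\beta(|\overline T|-1)(1-\overline\delta)^j\le\alpha+j+\beta(|T|-1)(1-\delta)^j.\qedhere
\]
\end{proof}

\begin{coro}\label{root}
Under the hypothesis of Lemma \ref{main}, if $(G,S,S)\in\mathcal G$ and $|G|=n$, then
$$c(\cay(G,S))\le2\sqrt{\beta n/e}+\alpha+1.$$
\end{coro}

\begin{proof}
Write $|S|=\delta n$ and take $T=S$ in \eqref{key}. Since $1-\delta\le e^{-\delta}$ and $\delta j\,e^{-\delta j}\le1/e$, every integer $j\ge1$ gives
$$c(\cay(G,S))\le\alpha+j+\beta n\,\delta e^{-\delta j}\le\alpha+j+\frac{\beta n}{ej}.$$
Now choose $j=\bigl\lceil\sqrt{\beta n/e}\,\bigr\rceil$.
\end{proof}

\section{Upper bound in the undirected case}\label{undirected}

It remains to supply the linear bounds. When $S=-S$, one cop can deal with two moves, as Frankl showed in \cite{FranklCayley}. We include his argument in the form that we need.

\begin{prop}\label{two}
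Every triple in $\mathcal G_u$ satisfies $c(G,S,T)\le\frac12|T|+1$.
\end{prop}

\begin{proof}
We use induction on $|G|+|T|$. If $|T|\le2$, then Lemma \ref{one} suffices. Otherwise, choose $a\in T$ and $b\in T\setminus\{a,-a\}$, and let $k=a+b\ne0$. Since $a-k=-b$ and $b-k=-a$ lie in $S$, the set $T\setminus(S+k)$ has at most $|T|-2$ elements. Also, $|\overline G|<|G|$ and $|\overline T|\le|T|$. By induction, both terms of the maximum in Lemma \ref{step} are at most $\frac12|T|+1$.
\end{proof}

\begin{thm}\label{thmu}
If $\Gamma$ is a connected undirected Cayley graph on an abelian group of order $n$, then
$$c(\Gamma)\le\sqrt{\frac{2n}{e}}+\frac52\approx0.8578\sqrt n+\frac52.$$
\end{thm}

\begin{proof}
By Proposition \ref{two}, Corollary \ref{root} applies to $\mathcal G_u$ with $\alpha=\frac32$ and $\beta=\frac12$.
\end{proof}

\section{Upper bound in the directed case}\label{directed}

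For digraphs, the required linear bound has already been proved.

\begin{thm}\label{thmd}
If $\Gamma$ is a strongly connected Cayley digraph on an abelian group of order $n$, then
$$c(\Gamma)\le2\sqrt{\frac ne}+2\approx1.2131\sqrt n+2.$$
\end{thm}

\begin{proof}
By Lemma \ref{one}, Corollary \ref{root} applies to $\mathcal G_d$ with $\alpha=\beta=1$.
\end{proof}

As $1/(\sqrt2-1)=\sqrt2+1>2$, Theorems \ref{thmu} and \ref{thmd} imply the two bounds in \eqref{old} for every $n$.

\section{Further directions}\label{further}

It is conjectured in \cite{BHT} that the best leading constants are $\frac12$ for graphs and $1$ for digraphs. Our argument does not reach these values, so other strategies may be worth exploring. We close with one that uses no quotients. Its constant is weaker than those in \eqref{old}, but it obtains the order $\sqrt n$ from Lemma \ref{one} alone. The count is the one Wagner \cite{Wagner} used for graphs of diameter two, with his stationary cops replaced by cops who copy the robber.

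\begin{prop}
If $|G|=n$, then $c(\cay(G,S))\le\sqrt{2n}$.
\end{prop}

\begin{proof}
Let $m=\lfloor\sqrt{2n}\rfloor$ and $U_0=G$. For $i=0,\dots,m$, choose $v_i\in G$ to maximize $g_i=|(v_i+S)\cap U_i|$, and put $U_{i+1}=U_i\setminus(v_i+S)$. Since
$$\sum_{i=0}^m g_i\le n<\frac{(m+1)(m+2)}2=\sum_{i=0}^m(m+1-i),$$
we have $g_i\le m-i$ for some $i$. Place $i$ cops at $v_0,\dots,v_{i-1}$ and $m-i$ cops anywhere. Let $r$ be the robber's starting vertex, and let $T=\{a\in S:r+a\in U_i\}$. Then $|T|\le g_i\le m-i$, so the last $m-i$ cops can guard $T$ by Lemma \ref{one}. To escape them, the robber must eventually play a move $a\notin T$. The first $i$ cops copy him until he does. At that point $r+a=v_\ell+b$ for some $\ell<i$ and $b\in S$. The cop who started at $v_\ell$ still has offset $v_\ell-r=a-b$, and she captures him by playing $b$.
\end{proof}

We do not know whether a strategy of this kind can match Theorem \ref{thmd}.

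\end{document}
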